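# A short proof of Agol's theorem on the smallest 2-cusped hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agol proved that an orientable hyperbolic 3-manifold with two cusps has volume at least $V_8=3.66\ldots$, with equality only for the complements of the Whitehead link and the $(-2,3,8)$ pretzel link. We give a shorter proof from the same volume estimates. The topological step becomes the study of one annulus in a double, and the case of equality is read off from a table with four rows.

## 1. Introduction

By work of Jørgensen and Thurston, every nonempty family of finite volume hyperbolic 3-manifolds has a member of least volume. Among orientable manifolds, the minimizers were found by Cao and Meyerhoff [CM] for one cusp, by Gabai, Meyerhoff and Milley [GMM] in the closed case, by Agol [Ag] for two cusps, and by Yoshida [Yo] for four. Agol's minimizers are the Whitehead link complement $\mathbb W$ and the $(-2,3,8)$ pretzel link complement $\mathbb W'$. As in [Ag], we take as known that both have the volume $V_8$ of a regular ideal octahedron, which is four times Catalan's constant (see [Go]). We reprove his theorem (Theorem 3.5), along with his bound for any manifold in which an essential surface misses a cusp (Theorem 3.3).

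Here is the plan. We consider essential surfaces that stay $\pi_1$-injective when a piece of the cusp is added, choose a simplest one, and double its complement. If the double were Seifert fibered next to that piece, it would contain an essential annulus, and each way in which this annulus could meet the mirror gives a contradiction. So the double has a hyperbolic piece, and the volume bound follows. In the case of equality, the manifold is obtained by closing up one of four octahedral blocks. Two blocks close up in at most one way, a third cannot close up, and the fourth reduces to one of the first two by exchanging the colours of the faces.

The deep inputs, Theorems 2.1–2.3, are the same as Agol's, and we do not simplify them. The overall strategy is also his, as are annular compression, the fact that it creates an annulus that cannot lie on an $I$-bundle, the four blocks, and the use of antipodal maps. There are two savings.

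- We use only the ordinary torus decomposition. Pared manifolds, their characteristic annuli, windows and books of $I$-bundles all disappear, together with the three lemmas and the induction that track them in [Ag].
- The case of equality needs no figures. We never construct a gluing, locate a projective plane in a link complement, or decide which gluing gives which link.

## 2. Definitions

Throughout, $M$ is a compact connected orientable 3-manifold whose interior has a complete hyperbolic metric of finite volume. Thus $M$ is irreducible, $\partial M$ consists of tori, and every properly embedded incompressible annulus in $M$ is boundary parallel. A nonempty, properly embedded, two-sided surface $X\subset M$ is *essential* if each component is $\pi_1$-injective and has negative Euler characteristic. For such $M$ this agrees with the usual definition.

Given an essential surface $X$, let $N=M\backslash\backslash X$ be the result of cutting along it, and let $F\subset\partial N$ be the two copies of $X$. The rest of $\partial N$ consists of annuli and tori from $\partial M$, which we call *cusp pieces*. Let $D$ be the double of $N$ along $F$. It is irreducible, its boundary consists of incompressible tori, and $F$ is incompressible and $\partial$-incompressible in it.

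By Thurston's theorem, each piece of the torus decomposition of $D$ is Seifert fibered or hyperbolic. The hyperbolic pieces form the double of a finite volume hyperbolic manifold $G(X)$, called the *guts* of $X$. Each component of $G(X)$ has nonempty totally geodesic boundary [AST, §2].

Let $O$ be a regular ideal octahedron, with faces coloured alternately black and white. We use three known results.

**Theorem 2.1** (Culler–Shalen [CS, Theorem 3]). *If $\partial M$ has at least two components and $T_1$ is one of them, then $M$ contains an essential surface disjoint from $T_1$.*

**Theorem 2.2** (Agol–Storm–Thurston, Calegari–Freedman–Walker). *If $X\subset M$ is essential, then $\operatorname{Vol}(M)\ge\operatorname{Vol}(G(X))$. If equality holds, then $G(X)$ is isometric to $\operatorname{int}(M)$ cut along an embedded totally geodesic surface, which may be one-sided.*

The inequality is [AST, Theorem 9.1]. The equality clause rests on [CFW, Theorem 5.5], which is worded for acylindrical pieces. We quote it in the form for guts that is also the input to [Ag]; see [FKP, Chapter 9] and [Yo, Theorem 2.5].

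**Theorem 2.3** (Miyamoto [Mi, Theorems 4.2 and 5.2]). *A finite volume hyperbolic 3-manifold $G$ with totally geodesic boundary satisfies $\operatorname{Vol}(G)\ge\frac12V_8\,|\chi(\partial G)|$. If equality holds, then $G$ is obtained from copies of $O$ by gluing the black faces in pairs, and the white faces form $\partial G$.*

A *compressing annulus* for $X$ is an embedded annulus $A\subset M$ with one boundary circle in $\partial M$, such that $A\cap X$ is the other boundary circle and is neither trivial nor boundary parallel in $X$.

**Definition 2.4.** A *marked surface* is a pair $(X,P)$, where $X$ is essential and $P$ is a cusp piece such that every component of $F\cup P$ is $\pi_1$-injective in $N$.

For example, if an essential surface $X$ misses a boundary torus $T_1$, then $(X,T_1)$ is marked.

## 3. Essential surfaces

We first find a surface with nonempty guts, and then determine when the resulting volume bound is attained.

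**Lemma 3.1.** *If $M$ contains a marked surface, then it contains one with no compressing annulus.*

*Proof.* Choose a marked surface $(X,P)$ for which the number of curves in a pants decomposition of $X$ is least. Suppose that $A$ is a compressing annulus, and put $c=A\cap X$. Thicken $A$ to $A\times[-1,1]$, and set
$$X'=\bigl(X-c\times(-1,1)\bigr)\cup\bigl(A\times\{\pm1\}\bigr),\qquad P'=(A\times[-1,1])\cap\partial M .$$
Pushing across $A\times[-1,1]$ carries $X'\cup P'$ to $X$, and carries $X'$ to $X$ cut along $c$. Hence $X'$ is essential, and its pants decompositions have one curve fewer.

Give $X'$ the transverse orientation inherited from $X$, and let $F'$ be its two copies in $M\backslash\backslash X'$. The cusp piece $P'$ meets $X'$ on the same side at both ends. So each component of $F'\cup P'$ is a copy of a component of $X'$ or of $X'\cup P'$, and is $\pi_1$-injective even in $M$. Thus $(X',P')$ is marked, contrary to the choice of $X$. ∎

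**Theorem 3.2.** *If some essential surface in $M$ misses a component of $\partial M$, then some essential surface $X\subset M$ has $G(X)\ne\emptyset$.*

*Proof.* By Lemma 3.1 there is a marked surface $(X,P)$ with no compressing annulus. We will use the following observation.

> (∗) An incompressible annulus in $N-F$ with boundary in $\partial M$ is parallel in $N$ into a cusp piece.

Indeed, such an annulus is boundary parallel in $M$. The solid torus that it cuts off contains no component of $X$, because those components are $\pi_1$-injective with nonabelian fundamental group.

Let $T$ be the torus of $\partial D$ containing $P$. Suppose that the piece of $D$ containing $T$ is Seifert fibered. It is not a solid torus or $T^2\times I$, since every component of $D$ has nonabelian fundamental group. An essential arc in its base orbifold therefore gives an annulus $B$, essential in $D$, with $\partial B\subset T$.

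Isotope $B$ to be transverse to $F$, minimizing first $|\partial B\cap\partial F|$ and then the number of components of $B\cap F$. Both surfaces are incompressible and $\partial$-incompressible. By the usual innermost disc and outermost arc arguments, no circle or arc of $B\cap F$ is trivial in either surface. There are three cases. In each, the reflection of $D$ lets us assume that the part of $B$ under discussion lies in $N$.

*Case 1: $B\cap F$ is empty.* Then $B$ is boundary parallel by (∗), a contradiction.

*Case 2: $B\cap F$ consists of core circles of $B$.* An outermost circle $c$ cuts off an annulus $A\subset B$ running from $P$ to $F$. As $X$ has no compressing annulus, $c$ cuts off a collar $C\subset F$ of a circle of $\partial F$. Apply (∗) to $A\cup C$, pushed slightly off $F$. It shows that $A$, $C$ and an annulus in $P$ bound a product region in $N$. Push $A$ across this region and through $C$, together with any other part of $B$ inside the region. This removes $c$ from $B\cap F$ and creates no new intersections, contradicting minimality.

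*Case 3: $B\cap F$ consists of spanning arcs of $B$.* Two consecutive arcs bound a rectangle $R\subset N$ whose sides lie alternately in $F$ and $P$. Since $(X,P)$ is marked, $\partial R$ bounds a disc $E\subset F\cup P$. The circles of $\partial P$ are essential, so they meet $E$ in exactly two arcs. Either arc cuts a bigon from $E$. A bigon in $F$ makes an arc of $B\cap F$ trivial in $F$, and a bigon in $P$ lets us reduce $|\partial B\cap\partial F|$. Both are impossible.

Hence the piece containing $T$ is hyperbolic. ∎

Call an orientable manifold a *block* if it is obtained from one copy of $O$ by gluing the black faces in pairs by isometries.

**Theorem 3.3.** *If some essential surface in $M$ misses a component of $\partial M$, then $\operatorname{Vol}(M)\ge V_8$. If equality holds, then cutting $\operatorname{int}(M)$ along some totally geodesic surface gives a block.*

*Proof.* Take $X$ from Theorem 3.2. The number $\chi(\partial G(X))=2\chi(G(X))$ is negative and even. By Theorems 2.2 and 2.3,
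$$\operatorname{Vol}(M)\ \ge\ \operatorname{Vol}(G(X))\ \ge\ \tfrac12V_8\,|\chi(\partial G(X))|\ \ge\ V_8 .$$
The equality clauses of those theorems give the second statement. ∎

To list the blocks, number the white faces of $O$ by $1,2,3,4$. Write $ij$ for the vertex shared by white faces $i$ and $j$, and $ijk$ for the black face adjacent to $i$, $j$ and $k$. The colour-preserving symmetries of $O$ form the group $S_4$ of permutations of the labels, and the odd permutations reverse orientation.

Choose the labels so that face $123$ is glued to $124$, and $134$ to $234$. These gluings are restrictions of unique permutations $f,g\in S_4$ with $f(4)=3$ and $g(2)=1$.

**Lemma 3.4.** *Up to relabelling, every block is one of the following.*

| Block | $f$ | $g$ | Classes of identified vertices |
|---|---|---|---|
| $N_{114}$ | $(34)$ | $(12)$ | $\{12\},\ \{34\},\ \{13,14,23,24\}$ |
| $N_{15}$ | $(1243)$ | $(12)$ | $\{34\},\ \{12,13,14,23,24\}$ |
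| $N_{24}$ | $(1243)$ | $(1342)$ | $\{14,23\},\ \{12,13,24,34\}$ |
| $N_{33}$ | $(1243)$ | $(1432)$ | $\{12,13,24\},\ \{14,23,34\}$ |

*Proof.* Orientability means that $f$ and $g$ are odd. So $f\in\{(34),(1243),(1432)\}$ and $g\in\{(12),(1342),(1432)\}$. Relabelling by $(13)(24)$ exchanges the roles of $f$ and $g$, and relabelling by $(12)$ exchanges the two 4-cycles available for $f$. Hence we may take $f=(1243)$ unless both are transpositions. The last column is found by applying $f$ to $12,13,23$ and $g$ to $13,14,34$. ∎

Combinatorially, this is the familiar list of closed orientable one-tetrahedron triangulations (compare [JR]). Each vertex class gives an annular cusp of the block, whose two ends are punctures of the geodesic boundary.

**Theorem 3.5.** *An orientable finite volume hyperbolic 3-manifold $M$ with at least two cusps has $\operatorname{Vol}(M)\ge V_8$. Equality holds exactly when $M$ is $\mathbb W$ or $\mathbb W'$.*

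*Proof.* The inequality follows from Theorems 2.1 and 3.3. Suppose that equality holds. Then $\operatorname{int}(M)$ is obtained from a block $N$ by gluing $\partial N$ to itself by an isometric involution $\tau$, which reverses orientation and has no fixed points.

The surface $\partial N$ is orientable and consists of four ideal triangles, so $\chi(\partial N)=-2$. A component with $\chi=-1$ has no free involution. Hence $\partial N$ is connected, or is two once-punctured tori, or is two thrice-punctured spheres. Counting punctures, we see that it is two thrice-punctured spheres exchanged by $\tau$ if $N=N_{114}$, and is a four-punctured sphere otherwise.

*The blocks $N_{15}$ and $N_{24}$ each give at most one manifold.* On a four-punctured sphere, $\tau$ extends to an anticonformal involution of the Riemann sphere with no circle of fixed points. In suitable coordinates it is therefore the antipodal map. The punctures form two antipodal pairs, so they lie on a circle, on which the two pairs separate each other. This pairing depends only on the conformal structure of $\partial N$. It determines $\tau$, because a Möbius map fixing four points is the identity.

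*The block $N_{33}$ gives no manifold.* Here $f$ joins the white faces in the pairs $\{1,2\},\{2,4\},\{3,1\}$, and $g$ joins them in the pairs $\{1,4\},\{3,2\},\{4,3\}$. So the sphere $\partial N$ is triangulated as the boundary of a tetrahedron. Its edges are glued without shear, since $f$ and $g$ are symmetries of $O$. Isometries of $\partial N$ therefore realize every permutation of the punctures. But by the previous paragraph they would all preserve one pairing.

*The block $N_{114}$ gives nothing new.* One boundary sphere consists of white faces $1,2$ and carries both ends of the cusp $\{12\}$. The other consists of faces $3,4$ and carries both ends of the cusp $\{34\}$. Let $p$ and $q$ be their respective third punctures, which are the ends of the remaining cusp. If $\tau(p)\ne q$, then all three annular cusps join into a single cusp of $M$. So $\tau(p)=q$.

A thrice-punctured sphere has exactly three simple geodesics that run from a given puncture to a puncture. Every side of a white face has an end at $p$ or $q$, so the edges of the two spheres are precisely these geodesics for $p$ and for $q$. Thus $\tau$ takes edges to edges, and so glues the white faces of $O$ in pairs.

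Four right dihedral angles now meet along each edge in $M$, with black and white faces alternating. So the black faces also form an embedded totally geodesic surface. Cutting along it gives another block, with the colours exchanged. In this block the vertices $12$ and $34$ form a class, because $\tau$ matches the two ends of $\{12\}$ with the two ends of $\{34\}$. The only block with a class of size two is $N_{24}$. Hence $M$ is also obtained from $N_{24}$.

We have shown that at most two manifolds attain equality. Both $\mathbb W$ and $\mathbb W'$ do. They are distinct: the Whitehead link has linking number zero and the pretzel link does not, so a boundary torus has image of rank one in $H_1(\mathbb W)$ and of rank two in $H_1(\mathbb W')$. ∎

**Remark.** The proof also settles the case of equality in Theorem 3.3. The only gluings that we discarded are the four gluings of $N_{114}$ with $\tau(p)\ne q$. The symmetry $(12)$ of this block exchanges the ends of the cusp $\{12\}$ and fixes the other punctures, and $(34)$ does the same for $\{34\}$. These symmetries permute the four gluings transitively, so all four give the same one-cusped manifold. It must be the census manifold m137, which is known to attain the bound (see the remark in [Ag, §3], credited there to the referee and to work of Dunfield).

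## 4. Conclusion

The hypothesis of two cusps was used only to find one marked surface and to discard m137. The same argument with more cusps still guarantees only one hyperbolic piece in the double. Better bounds require control of the Euler characteristic of the guts, as in Yoshida's work on four cusps [Yo].

Ricci flow enters only through Theorem 2.2, and we need that theorem only when the guts contain a piece of a cusp of $M$. It would be interesting to have a direct proof in this special case, including the statement about equality.
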